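\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{float}
\usepackage[font=footnotesize]{caption}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\begin{document}

\title[Pseudo-Anosov maps from odd-block matrices]{A short construction of pseudo-Anosov maps from odd-block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudo-Anosov, dilatation, odd-block matrix, direct limit}

\begin{abstract}
Baik, Rafiqi and Wu found conditions on a $\{0,1\}$-matrix under which its leading eigenvalue is a pseudo-Anosov dilatation. We give a simpler proof of their theorem. Instead of gluing the vertical edges of their polygon, we delete them and take a direct limit. One Cauchy estimate then identifies the surface, with its foliations, as a curve $y^2=p(z)$ with the form $dz/y$.
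\end{abstract}

\maketitle

\section{Introduction}

Which algebraic integers are dilatations of pseudo-Anosov maps? Fried \cite{Fr} proved that the Galois conjugates of a dilatation $\lambda$ lie in the annulus $1/\lambda\le|z|\le\lambda$. In the other direction, Baik, Rafiqi and Wu \cite{BRW} realized the leading eigenvalues of certain matrices, taken from a class introduced by Thurston \cite{Th}.

\begin{defn*}
A non-negative matrix is \term{aperiodic} if one of its powers has only positive entries. An $n\times n$ matrix $M$ with entries in $\{0,1\}$ is \term{odd-block} if there are $\phi_0,\dots,\phi_n\in\{0,\dots,n\}$ such that
\[
M_{ij}=1\iff \min\{\phi_{j-1},\phi_j\}<i\le\max\{\phi_{j-1},\phi_j\}.
\]
\end{defn*}

Besides basic facts on surfaces and hyperelliptic curves, we use two classical theorems. For the second, see \cite[Ch.~10]{Ah}.

\begin{thm}[Perron--Frobenius]
An aperiodic integer matrix of size $n\ge2$ has a leading eigenvalue $\lambda>1$, with a positive eigenvector.
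\end{thm}

\begin{thm}[Koebe--Poincar\'e]\label{unif}
A noncompact simply connected Riemann surface is biholomorphic to the unit disc or to $\C$.
\end{thm}

Our aim is a simpler proof of the following result, which combines the two statements of the main theorem given in \cite{BRW}. The remaining terms are defined in sections 2 and 3. The assumption $n\ge2$ only excludes $M=(1)$, and in genus one pseudo-Anosov means Anosov.

\begin{thm}[Baik--Rafiqi--Wu]\label{main}
Let $M$ be a nonsingular, aperiodic, odd-block $\{0,1\}$-matrix of size $n\ge2$, with leading eigenvalue $\lambda$, and let $\epsilon=\pm1$. Suppose that the one-sided and alignment conditions hold. Then:
\begin{itemize}
\item[(i)] Some closed orientable surface $S_g$ of genus $g\le n/2$ carries a pseudo-Anosov map $\psi$ with dilatation $\lambda$.
\item[(ii)] If $M$ is minimally odd-block, then $g=\lfloor n/2\rfloor$.
\item[(iii)] $\psi$ preserves orientation if $\epsilon=1$ and reverses it if $\epsilon=-1$.
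\item[(iv)] If $g=n/2$, then $\psi_*$ has matrix $M$ in some basis of $H_1(S_g;\Z)$, and the characteristic polynomial $\chi$ of $M$ satisfies $t^n\chi(\epsilon/t)=\epsilon^g\chi(t)$.
\end{itemize}
\end{thm}

\begin{rem}
For $\epsilon=1$ the last identity says that $\chi$ is palindromic. For $\epsilon=-1$ it is the sense in which ``anti-palindromic'' must be read in \cite{BRW}. Indeed, $\phi=(1,2,0)$ satisfies the hypotheses with $\epsilon=-1$, and $\chi=t^2-t-1$ does not satisfy $t^2\chi(1/t)=-\chi(t)$.
\end{rem}

The proof in \cite{BRW} builds a polygon with a piecewise affine map and folds its horizontal edges. Its delicate part concerns the vertical edges, which are glued by a relation involving all iterates of the map. After reducing to minimal matrices, one has to describe this relation, show that only finitely many points escape it, assemble these points into a cone point, check that the other points are regular, and compute an Euler characteristic. Constructions from train tracks \cite{BH,CH,Fa} also rest on working out identifications between the sides of rectangles.

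We keep the polygon and the folds of \cite{BRW}, and need none of the later steps. Deleting the vertical edges leaves an open disc which the map embeds in itself. The direct limit of this embedding is a simply connected Riemann surface whose end is surrounded by arbitrarily short loops. Cauchy's formula on these loops shows that the surface is $\C$, with flat structure $dz^2/p(z)$ for a polynomial $p$. The closed surface, its genus and its singularities are read off from this formula.

Uniformizing a direct limit is a familiar device in the iteration of holomorphic maps of the disc; see Cowen \cite{Co} and Arosio--Bracci \cite{AB}. For generalized pseudo-Anosov maps, de Carvalho and Hall \cite{CH} show that the glued surface is conformally a sphere, but they do so after determining the gluing. Here the conformal argument replaces the gluing.

Sections 2 and 3 recall the interval map and the two conditions. Section 4 constructs the disc and its self-embedding, and section 5 proves Theorem~\ref{main}. No result of \cite{BRW} is assumed.

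\section{The interval map $\boldsymbol{h}$}

From now on $M$ is as in Theorem \ref{main}. Give it zero rows numbered $0$ and $n+1$. By the odd-block property, for $0\le i\le n$,
\begin{equation}\label{rows}
M_{ij}=M_{i+1,j}\quad\text{unless } i\in\{\phi_{j-1},\phi_j\}.
\end{equation}
Since $M$ is nonsingular, rows $i$ and $i+1$ differ. So every $i$ is a value of $\phi$, and $\phi$ is a permutation.

Choose positive vectors with $Mv=\lambda v$, $M^Tw=\lambda w$ and $\sum w_i=1$. Put $x_0=0$, $x_i=w_1+\dots+w_i$ and $I_i=[x_{i-1},x_i]$. As in \cite{Th}, let $h:[0,1]\to[0,1]$ be affine on each $I_j$, with $h(x_k)=x_{\phi_k}$. Then $h(I_j)$ is the union of the $I_i$ with $M_{ij}=1$, which has length $\lambda w_j$. So $h$ has slope $s_j\lambda$ on $I_j$, where $s_j=\pm1$.

For $0<k<n$, the point $x_k$ is \term{critical} if $s_{k+1}=-s_k$, and \term{noncritical} if $s_{k+1}=s_k$. We call $M$ \term{minimally odd-block} if no cycle of $h$ in $\{x_1,\dots,x_{n-1}\}$ consists only of noncritical points.

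\section{The one-sided and alignment conditions}

\begin{defn*}
The \term{one-sided condition} asks that, for each $k$, the solutions $x\ne x_k$ of $h(x)=h(x_k)$ all lie on the same side of $x_k$. The \term{alignment condition} asks for a function $\alpha:\{1,\dots,n-1\}\to\{\pm1\}$ such that $\alpha(\phi_k)$ is the sign of $x-x_k$ for every such solution, and
\begin{itemize}
\item[(a)] $\alpha(k)=-\epsilon s_k$ if $x_k$ is critical,
\item[(b)] $\alpha(k)=\epsilon s_k\,\alpha(\phi_k)$ if $x_k$ is noncritical.
\end{itemize}
\end{defn*}

Thus (a) prescribes $-\epsilon$ at a local maximum and $\epsilon$ at a local minimum. If $M_{ij}=M_{i+1,j}=1$, then $h$ takes the value $x_i$ inside $I_j$. Together with \eqref{rows}, this gives the following.
\begin{itemize}
\item[$(*)$] Let $i=\phi_k$. Outside columns $k$ and $k+1$, rows $i$ and $i+1$ of $M$ have their $1$'s in the same columns. These columns are all to the right of $k+1$ if $\alpha(i)=1$, and all to the left of $k$ if $\alpha(i)=-1$. For $i=0,n$ there are none.
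\end{itemize}

\section{The construction}

We refer to right and left as the sides $+1$ and $-1$. Let $R_i$ be a closed rectangle of width $v_i$ lying between the heights $x_{i-1}$ and $x_i$. Place these \term{rows} in the plane so that $R_i$ and $R_{i+1}$ share a corner $b_i$ on the side $\alpha(i)$. Their union is a polygon $P$. Write $B_i=R_i\cap R_{i+1}$, and let $H_i$ be the horizontal edge of $P$ at height $x_i$, with midpoint $Q_i$. This edge is absent when $0<i<n$ and $v_i=v_{i+1}$. Let $d\le n+1$ be the number of horizontal edges.

Since $Mv=\lambda v$, we can cut $R_i$ vertically into cells of widths $v_j/\lambda$, labelled by the $j$ with $M_{ij}=1$ in increasing order from left to right. By $(*)$, the labels common to $R_i$ and $R_{i+1}$ are those nearest the aligned side, so their cells line up. Hence the cells labelled $j$ form a rectangle $C_j$, the $j$th \term{column}, of width $v_j/\lambda$ and height $\lambda w_j$. Put
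\[
A=\begin{pmatrix}\epsilon/\lambda&0\\0&\lambda\end{pmatrix},
\]
and let $f_j$ be the affine map of the plane with linear part $s_jA$ that takes $R_j$ onto $C_j$. On $R_j$ it acts on heights by $h$ and multiplies sides by $\epsilon s_j$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.95cm]
\begin{scope}
\draw[fill=black!7] (0.581,0) rectangle (1.581,1.141);
\draw[fill=black!7] (0,1.141) rectangle (1.581,1.722);
\draw[fill=black!7] (0,1.722) rectangle (1.385,3.107);
\draw[fill=black!7] (-0.337,3.107) rectangle (1.385,4.107);
\node at (1.08,0.57) {$R_1$};
\node at (0.79,1.43) {$R_2$};
\node at (0.69,2.41) {$R_3$};
\node at (0.52,3.58) {$R_4$};
\node[right] at (1.581,1.141) {\footnotesize $b_1$};
\node[left] at (0,1.722) {\footnotesize $b_2$};
\node[right] at (1.385,3.107) {\footnotesize $b_3$};
\end{scope}
\draw[->] (2.0,2.2) -- node[above] {$f_j$} (2.6,2.2);
\begin{scope}[shift={(3.2,0)}]
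\draw[fill=black!7] (0,1.141) rectangle (0.581,3.107);
\draw[fill=black!7] (-0.337,3.107) rectangle (0.581,4.107);
\draw[fill=black!7] (0.581,1.722) rectangle (1.385,4.107);
\draw[fill=black!7] (0.581,0) rectangle (1.581,1.722);
\node at (0.29,2.12) {$C_1$};
\node at (0.12,3.58) {$C_2$};
\node at (0.98,2.91) {$C_3$};
\node at (1.08,0.86) {$C_4$};
\end{scope}
\foreach \sh in {0,3.2}{
\begin{scope}[shift={(\sh,0)}]
\draw[line width=1.6pt] (0.581,0)--(1.581,0) (0,1.141)--(0.581,1.141)
 (1.385,1.722)--(1.581,1.722) (-0.337,3.107)--(0,3.107) (-0.337,4.107)--(1.385,4.107);
\fill (1.081,0) circle (2.2pt) (0.290,1.141) circle (2.2pt) (1.483,1.722) circle (2.2pt)
 (-0.169,3.107) circle (2.2pt) (0.524,4.107) circle (2.2pt);
\end{scope}}
\end{tikzpicture}
\caption{Rows and columns for $\phi=(1,3,4,2,0)$, $\alpha=(1,-1,1)$ and $\epsilon=1$. Here $\chi=t^4-t^3-t^2-t+1$ and $\lambda\approx1.722$. The thick edges are the $H_i$, and the dots are the $Q_i$.}
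\end{figure}

Let $i=\phi_k$. At height $x_i$, all columns other than $C_k$ and $C_{k+1}$ pass straight through, so $H_i$ is determined by the ends of these two.

\begin{itemize}
\item \emph{$x_k$ is noncritical.} One of the two columns lies above height $x_i$ and the other below. By $(*)$ their ends share a corner on the side $\alpha(i)$, and $H_i$ is the overhang of the wider end. By (b), both $f_k$ and $f_{k+1}$ send $b_k$ to this corner. Their linear parts agree, so $f_k=f_{k+1}$. This map sends $B_k$ into $B_i$ and $H_k$ onto $H_i$.

\item \emph{$x_k$ is critical.} The two columns lie side by side, with $C_k$ on the left, and their ends make up $H_i$. By (a), $f_k(b_k)$ and $f_{k+1}(b_k)$ are the left and right endpoints of $H_i$. The linear parts are opposite, so $f_{k+1}$ is $f_k$ followed by the half-turn about $Q_i$. The two images of $B_k$ are end segments of $H_i$ exchanged by this half-turn. The edge $H_k$, if present, is sent onto the segment between them.

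\item \emph{$k=0$ or $k=n$.} Only one of the two columns exists. Its end is $H_i$, and $H_k$ is sent onto it.
\end{itemize}

Now fold each $H_i$ in half by the half-turn about $Q_i$. The result is a closed disc whose boundary comes from the vertical edges of $P$. Let $\boldsymbol{U}$ be its interior. It is a \term{flat surface}: it has charts with transition maps $\zeta\mapsto\pm\zeta+c$, except at the $d$ cone points $Q_i$, where it is modelled on $\C/\{\pm1\}$.

In each of the three cases, $f_k$ and $f_{k+1}$ fit together across $B_k$ after folding, and $H_k$ goes to a segment of $H_{\phi_k}$ centered at $Q_{\phi_k}$. So the $f_j$ define a map
\[
f:U\to U
\]
which is locally affine with derivative $\pm A$ and permutes the cone points. It sends the interiors of the rows bijectively to the interiors of the columns. It sends the points of height $x_k$ injectively into ends of columns at height $x_{\phi_k}$. As $\phi$ is a permutation, $f$ is injective, and so it is an open embedding.

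If $H_{\phi_k}$ is absent, then we are in the first case and $H_k$ is absent too. Repeating this gives a cycle of noncritical points. Therefore
\begin{equation}\label{minimal}
d=n+1\quad\text{if $M$ is minimally odd-block.}
\end{equation}

Finally, for small $\eta>0$, remove from $P$ the open $\eta$-neighborhood, in the maximum norm, of its vertical edges. This shortens each $H_i$ by $\eta$ at both ends, so the remainder folds to a closed disc $D_\eta\subset U$. The interiors of these discs exhaust $U$ as $\eta\to0$. The curve $\partial D_\eta$ consists of vertical segments of total length $2+O(\eta)$ and horizontal segments of total length $O(\eta)$.

\section{Proof of Theorem \ref{main}}

We prove the theorem in the following more precise form.

\begin{thm*}
There is a polynomial $p$ of degree $d\ge3$, with simple roots, such that \textup{(i)--(iv)} hold for a map $\psi$ of the closed Riemann surface $S_g$ of $y^2=p(z)$. The invariant measured foliations are given by the real and imaginary parts of $\omega=dz/y$.
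\end{thm*}

\begin{proof}
\emph{The direct limit.} For $m\ge0$, let $U_m$ be a copy of $U$ with its charts composed with $A^{-m}$. As a map $U_m\to U_{m+1}$, the embedding $f$ has derivative $\pm I$. Regard these maps as inclusions, and form the flat surface
\[
X=\bigcup_{m\ge0}U_m,\qquad U=U_0\subset U_1\subset U_2\subset\cdots.
\]
It has exactly $d$ cone points, since $f$ permutes those of $U$. The identity maps $U_{m+1}\to U_m$ of the underlying disc combine to a homeomorphism $F:X\to X$, which extends $f$ and has derivative $\pm A$.

The charts $\zeta$, together with $\zeta^2$ at the cone points, make $X$ a Riemann surface. The quadratic differential $q=d\zeta^2$ has simple poles at the cone points, and no other poles or zeros. As an increasing union of open discs, $X$ is simply connected and noncompact. By Theorem \ref{unif} we may take $X$ to be the unit disc or $\C$, with coordinate $z$ and $0\in U$. Let $p$ be a polynomial of degree $d$ vanishing at the cone points. Then $pq/dz^2$ is holomorphic and has no zeros, so
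\[
q=G(z)^2\,\frac{dz^2}{p(z)}
\]
for a holomorphic function $G=\sum_{N\ge0}G_Nz^N$ with no zeros in $X$.

\smallskip
\emph{The Cauchy estimate.} Fix a disc $K=\{|z|\le\rho\}\subset U$ with $\rho>0$. Given $m$, the copy of $D_\eta$ in $U_m$ contains $K$ in its interior for all small $\eta$. Its boundary $\gamma$ has flat length
\[
\int_\gamma\frac{|G|}{|p|^{1/2}}\,|dz|\;\le\;\lambda^{-m}\bigl(2+O(\eta)\bigr)+\lambda^mO(\eta).
\]
Apply Cauchy's formula $2\pi iG_N=\int_\gamma G(z)z^{-N-1}dz$ and let $\eta\to0$. We get
\[
\pi|G_N|\le\lambda^{-m}\kappa_N,\qquad\text{where}\quad
\kappa_N=\sup_{z\in X\setminus K}\frac{|p(z)|^{1/2}}{|z|^{N+1}}.
\]
As $m$ is arbitrary, $G_N=0$ whenever $\kappa_N$ is finite. But $G_0=G(0)\ne0$, so $\kappa_0=\infty$. This forces $X=\C$ and $d\ge3$. Also $\kappa_N$ is finite for $N\ge d/2$, so $G$ is a polynomial. Having no zeros, it is constant. After rescaling $p$,
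\[
X=\C\qquad\text{and}\qquad q=\frac{dz^2}{p(z)}.
\]

\smallskip
\emph{The double cover.} The closed Riemann surface $S_g$ of $y^2=p(z)$ has genus $g=\lfloor(d-1)/2\rfloor\le n/2$. Since $d\ge3$, the form $\omega=dz/y$ is holomorphic on it, and $\omega^2$ is the pullback of $q$. Extend $F$ to the sphere by fixing $\infty$. It preserves the branch set of the double cover $z:S_g\to\C\cup\{\infty\}$, so it lifts to a homeomorphism $\psi$ of $S_g$. Off a finite set, $\psi$ has derivative $\pm A$ in the charts $\int\omega$, and the sign is constant by connectedness. Composing with $y\mapsto-y$ if necessary, we obtain
\[
\psi^*\operatorname{Re}\omega=\epsilon\lambda^{-1}\operatorname{Re}\omega,\qquad
\psi^*\operatorname{Im}\omega=\lambda\operatorname{Im}\omega .
\]
So $\psi$ is pseudo-Anosov with dilatation $\lambda$, which is (i). Part (ii) follows from \eqref{minimal}, and (iii) from $\det A=\epsilon$.

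\smallskip
\emph{Homology.} Suppose $g=n/2$, so that $d=n+1$ is odd. The preimage $\widetilde U\subset S_g$ of $U$ satisfies $\psi(\widetilde U)\subset\widetilde U$. It consists of two copies $P^\pm$ of the interior of $P$, on which $\omega=\pm d\zeta$, joined along the $n+1$ open edges $H_i$. Take a path from $Q_{j-1}$ to $Q_j$ through the interior of $P$, and let $c_j$ be the loop that follows it in $P^+$ and returns along it in $P^-$. Then $c_1,\dots,c_n$ is a basis of $H_1(\widetilde U;\Z)$.

By a \emph{crosscut} of $R_i$ we mean an open horizontal segment crossing its interior from side to side. It separates $Q_0,\dots,Q_{i-1}$ from $Q_i,\dots,Q_n$. Count crossings with the sign of $\operatorname{Im}\omega$. Then $c_j$ crosses either lift $e$ of the crosscut $\delta_{ij}$ times, so crossings with $e$ compute the coefficient of $c_i$. The set $\widetilde U\cap\psi^{-1}(e)$ consists of one lifted crosscut of $R_l$ for each $l$ with $M_{il}=1$. Hence $\psi(c_j)$ crosses $e$ exactly $\sum_lM_{il}\delta_{lj}=M_{ij}$ times, that is,
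\[
\psi_*c_j=\sum_iM_{ij}c_i.
\]
The complement of $D_\eta$ in the sphere is a disc containing the single branch point $\infty$, so its preimage in $S_g$ is a disc. Thus $H_1(\widetilde U;\Z)\to H_1(S_g;\Z)$ is onto. Both groups are free of rank $n$, so the $c_j$ form a basis of $H_1(S_g;\Z)$.

If $J$ is the intersection matrix in this basis, then $M^TJM=\epsilon J$. So $\epsilon M^{-1}$ is conjugate to $M^T$, and taking Pfaffians gives $\det M=\epsilon^g$. As $n$ is even,
\[
t^n\chi(\epsilon/t)=\det M\cdot\det(\epsilon M^{-1}-tI)=\epsilon^g\chi(t).
\]
This proves (iv).
\end{proof}

\begin{rem}
The differential $dz^2/p(z)$ has order $d-4$ at $\infty$, so the cone angle there is $(d-2)\pi$. For minimal $M$ this recovers the point of angle $(n-1)\pi$ that \cite{BRW} assembles from the vertical edges.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ah} Ahlfors, L. V. (1973). \emph{Conformal invariants: topics in geometric function theory.} McGraw-Hill.
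\bibitem{AB} Arosio, L. and Bracci, F. (2014). \emph{Canonical models for holomorphic iteration.} arXiv:1401.6873.
\bibitem{BRW} Baik, H., Rafiqi, A. and Wu, C. (2016). \emph{Constructing pseudo-Anosov maps with given dilatations.} Geom. Dedicata, 180, 39--48. arXiv:1411.1385.
\bibitem{BH} Bestvina, M. and Handel, M. (1995). \emph{Train-tracks for surface homeomorphisms.} Topology, 34, 109--140.
\bibitem{CH} de Carvalho, A. and Hall, T. (2004). \emph{Unimodal generalized pseudo-Anosov maps.} Geom. Topol., 8, 1127--1188.
\bibitem{Co} Cowen, C. C. (1981). \emph{Iteration and the solution of functional equations for functions analytic in the unit disk.} Trans. Amer. Math. Soc., 265, 69--95.
\bibitem{Fa} Farber, E. (2024). \emph{Constructing pseudo-Anosovs from expanding interval maps.} Groups Geom. Dyn., 18, 265--325.
\bibitem{Fr} Fried, D. (1985). \emph{Growth rate of surface homeomorphisms and flow equivalence.} Ergod. Theory Dyn. Syst., 5, 539--563.
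\bibitem{Th} Thurston, W. (2014). \emph{Entropy in dimension one.} arXiv:1402.2008.
\end{thebibliography}

\end{document}
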